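\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{Cl}{Claim}
\newcommand{\cov}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\op}{\operatorname{op}}
\newcommand{\tri}{\operatorname{tri}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\cut}[1]{\|#1\|_\square}
\newcommand{\claimend}{\hfill$\natural$\medskip}

\begin{document}
\title{DP color functions versus chromatic polynomials\\ for almost all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
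\maketitle

\begin{abstract}
The DP color function, the list color function and the chromatic polynomial of a graph $G$ satisfy $P_{DP}(G,m)\le P_l(G,m)\le P(G,m)$. It is a basic problem to decide for which $G$, and from which $m$ on, they agree. The second inequality is known to be an equality for $m\ge 23.41\Delta(G)$, whereas $P_{DP}(G,m)$ may stay below $P(G,m)$ for all large $m$.

In this paper, we prove that there is an absolute constant $C$ such that almost every graph $G$ satisfies $P_{DP}(G,m)=P_l(G,m)=P(G,m)$ for every integer $m\ge C\chi(G)$. Moreover, the canonical cover is the only $m$-fold cover attaining the minimum. Thus, for almost every graph of order $n$, both color function thresholds have order $n/\log n$, which is far below the maximum degree. The conclusion holds for the random graph $G(n,p)$ whenever $n^{-\eps}\le p\le 1-n^{-\eps}$, where $\eps>0$ is an absolute constant.
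\end{abstract}

\section{Introduction}

\subsection{Counting proper colorings, list colorings and DP colorings}

All graphs are finite and simple. We write $[m]=\{1,\dots,m\}$, and use $N_G(v)$, $d_G(v)$, $\Delta(G)$ and $\chi(G)$ for neighborhoods, degrees, the maximum degree and the chromatic number. The \emph{chromatic polynomial} $P(G,m)$ is the number of proper colorings of $G$ with colors from $[m]$. The \emph{list color function} $P_l(G,m)$, due to Kostochka and Sidorenko~\cite{KS}, is the least possible number of proper colorings when each vertex must take its color from a prescribed list of size $m$.

DP coloring was introduced by Dvo\v r\'ak and Postle~\cite{DP}. An \emph{$m$-fold cover} $\cov=(L,H)$ of $G$ consists of disjoint $m$-sets $L(v)$, $v\in V(G)$, called \emph{lists}, and a graph $H$ on their union. For $uv\in E(G)$ the edges between $L(u)$ and $L(v)$ form a matching, and $H$ has no other edges. (The edges often added inside lists are omitted here.) Vertices of $H$ will be called \emph{points}. A \emph{coloring} of $\cov$ is an independent set with one point in each list, and $P_{DP}(G,\cov)$ is the number of colorings.

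The cover is \emph{full} if all its matchings are perfect. It is \emph{canonical} if its points can be labeled so that $L(v)=\{v\}\times[m]$ and its edges are exactly the pairs $(u,c)(v,c)$ with $uv\in E(G)$ and $c\in[m]$. A canonical cover has $P(G,m)$ colorings. Kaul and Mudrock~\cite{KM} defined the \emph{DP color function} $P_{DP}(G,m)$ as the minimum of $P_{DP}(G,\cov)$ over all $m$-fold covers, so that
\begin{equation}\label{chain}
P_{DP}(G,m)\le P_l(G,m)\le P(G,m).
\end{equation}

As in~\cite{ZD}, we say that $G$ lies in $DP_\approx$ if $P_{DP}(G,m)=P(G,m)$ for all large $m$, and in $DP_<$ if $P_{DP}(G,m)<P(G,m)$ for all large $m$. It lies in $DP^*$ if, for all large $m$, only canonical covers attain the minimum. The \emph{DP color function threshold} $\tau_{DP}(G)$ is the least $N\ge\chi(G)$ such that $P_{DP}(G,m)=P(G,m)$ for all $m\ge N$, or $\infty$ if there is none~\cite{Becker}. The \emph{list color function threshold} $\tau_l(G)$ is defined in the same way.

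\subsection{Known results}

On one hand, there are results on the classes above. Graphs with a dominating vertex lie in $DP_\approx$~\cite{MT}, and $P_{DP}(G,m)$ has been found for bipartite $G$ and large $m$~\cite{KMSU}. The \emph{girth} of an edge is the length of a shortest cycle through it.

\begin{theo}[\cite{DY}]\label{even}
A graph with an edge of even girth lies in $DP_<$.
\end{theo}

\begin{theo}[\cite{ZD}]\label{good}
Suppose that $V(G)$ can be ordered so that, for each vertex but the first, the earlier neighbors induce a nonempty connected subgraph. Then $G\in DP^*$.
\end{theo}

A dense random graph has such an ordering with high probability: begin with one vertex and then its neighbors. However, the proof of Theorem~\ref{good} estimates an inclusion-exclusion sum term by term, and for a dense graph it needs exponentially many colors.

On the other hand, the list color function threshold is always finite~\cite{Donner}. After bounds in terms of the order and the size~\cite{Thom,WQY}, Zhang and Dong recently proved the following.

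\begin{theo}[\cite{ZD26}]\label{lin}
If $G$ is connected and $\Delta(G)\ge3$, then $P_l(G,m)=P(G,m)$ for all $m\ge 23.41\Delta(G)$.
\end{theo}

No bound in terms of the list chromatic number holds for all graphs, as the graphs $K_{2,t}$ show~\cite{KKM}. For the random graph $G(n,1/2)$, the maximum degree is about $n/2$, but the chromatic number and the list chromatic number are only $(1+o(1))n/(2\log_2n)$ (see~\cite{Bol,Alon}). Theorem~\ref{lin} gives no information between these two scales. For DP coloring, Dvo\v r\'ak and Yepremyan~\cite{DvY} showed that every cover has at least one coloring once $m$ exceeds a constant times $n/\sqrt{\log n}$.

\subsection{New results}

Our main result shows that, for almost every graph, equality holds throughout (\ref{chain}) as soon as $m$ exceeds a constant multiple of the least number of colors for which there is anything to count. Here \emph{whp} means with probability tending to $1$ as $n\to\infty$.

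\begin{theo}\label{main}
There are absolute constants $\eps>0$ and $C\in\mathbb N$ with the following property. If $n^{-\eps}\le p\le1-n^{-\eps}$, then whp $G=G(n,p)$ satisfies
\[
P_{DP}(G,\cov)\ge P(G,m)
\]
for every integer $m\ge C\chi(G)$ and every $m$-fold cover $\cov$, with equality only if $\cov$ is canonical.
\end{theo}

The cover may depend on $G$ in any way. By (\ref{chain}), we obtain the order of both thresholds.

\begin{coro}
In the same range of $p$, whp $\chi(G)\le\tau_l(G)\le\tau_{DP}(G)\le C\chi(G)$. In particular, for almost every graph of order $n$, both $\tau_l(G)$ and $\tau_{DP}(G)$ are $\Theta(n/\log n)$.
\end{coro}

Theorem~\ref{main} also implies that the DP chromatic number is $O(\chi(G))$, the order conjectured in~\cite{DvY}. Our concern, however, is the exact count, which requires detecting the effect of changing as few as two edges of a cover.

The first step is a stability theorem. For a full cover, let $D(\cov)$ be the least number of edge deletions and insertions that make it canonical.

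\begin{theo}\label{stab}
With the constants and hypothesis of Theorem~\ref{main}, whp every full $m$-fold cover $\cov$ of $G$ with $C\chi(G)\le m\le n^{1+10\eps}$ satisfies
\[
\log P_{DP}(G,\cov)\ge \log P(G,m)+n^{-2.001}D(\cov)-n^{0.998}.
\]
\end{theo}

Section~\ref{sec2} contains preliminaries. In Section~\ref{sec3}, we prove Theorem~\ref{stab} by replacing the cover with a system of soft constraints and coloring that system by a random process whose weights are martingales. In Section~\ref{sec4}, we remove the error term and prove Theorem~\ref{main}. Section~\ref{sec5} discusses sparser random graphs.

Several tools come from elsewhere. The minimax argument in Lemma~\ref{dense} follows the proofs of the dense model theorem in~\cite{Gowers,RTTV}. Lemma~\ref{label}(i) uses the method of random cones~\cite{Gromov}. Estimating ratios of numbers of colorings is in the spirit of~\cite{Ros}. Lemma~\ref{process} expresses the principle that cliques minimize antiferromagnetic partition functions, for which see Lee and Seo~\cite{LS}; their results are not used in our proofs.

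\section{Notation and preliminary facts on an $m$-fold cover}\label{sec2}

Put $V=V(G)=[n]$, $q=1-p$ and $k=n/m$. We write $\tO(A)$ for a quantity of absolute value at most $n^{O(\eps)}A$, and $\tOm(A)$ for a quantity that is at least $n^{-O(\eps)}A$. The implied constants are absolute. The constant $\eps$ is chosen last, small in terms of all of them, and $n$ is large. We use the scales
\[
\delta_i=n^{-100^{-i}}\quad(1\le i\le5),\qquad \xi=\delta_1=n^{-0.01},
\]
so that $\delta_i=\delta_{i+1}^{100}$. Call $m$ \emph{moderate} if $q^{-k}\le n^{2\eps}$ and $m\le n^{1+10\eps}$. Then $p,q,k,q^k$ and their reciprocals are all $\tO(1)$.

We use Bernstein's inequality for independent sums and for sampling without replacement, and its martingale form due to Freedman~\cite{Freed}. If the increments are at most $R$ in absolute value and the total conditional variance is at most $\nu$, then a deviation of $t$ has probability at most $2\exp(-t^2/(2\nu+Rt))$.

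For a matrix $M$, let $\cut M=\max_{S,T}|\sum_{x\in S,y\in T}M(x,y)|$. Grothendieck's inequality (see~\cite{AN}) gives $|\sum M(x,y)\langle \mathbf u_x,\mathbf v_y\rangle|\le8\cut M$ for vectors of norm at most $1$.

\subsection{The generating function of a color class}

Let $F(t)=\sum_{i\ge0}q^{\binom i2}t^i/i!$ and $g=\log F$, so that $F'(t)=F(qt)$. This entire function has order zero and infinitely many zeros, all negative~\cite{MFB}. Hence $F(t)=\prod_{i\ge1}(1+t/\varrho_i)$ with $0<\varrho_1\le\varrho_2\le\cdots$. Comparing coefficients gives $\sum\varrho_i^{-1}=1$ and $\sum\varrho_i^{-2}=p$. Thus $1\le\varrho_1\le1/p$, and $0\le g'\le1$ on $[0,\infty)$.

The map $t\mapsto a=tg'(t)$ is an increasing bijection of $[0,\infty)$. Let $a^-$ be its value at $qt$, and let $s(a)=a-a^-$. Define $f$ by $f(0)=0$ and $f'(a)=\log(t/a)$, and put
\[
h(a)=a\log a-a+f(a),\qquad \Br(a',a)=h(a')-h(a)-(a'-a)h'(a).
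\]
Let $z$ be the value of $t$ for which $a=k$. For $0\le\alpha\le1$ set
\[
\gamma=g(z)-k,\qquad \phi(\alpha)=g(z)-g(z-z\alpha),\qquad Y=Y_m=n!\,z^{-n}F(z)^m .
\]
Note that $z$ minimizes $t^{-n}F(t)^m$ over $t>0$.

\begin{lem}\label{F}
The following hold, where $m$ is moderate in {\rm(iv)} and {\rm(v)}.
\begin{enumerate}
\item[\rm(i)] $a\le t\le aq^{-a}$, $\ g(t)=a+af'(a)-f(a)$, and $p\le f''\le p/q$.
\item[\rm(ii)] $pa/(1+pa)\le s(a)\le\min\{pa,1\}$.
\item[\rm(iii)] $a^-\log q-\Br(a^-,a)=-f'(a)$.
\item[\rm(iv)] $kk^-/q\ge 2\gamma/p+\tOm(1)$ and $k^2\le2\gamma/p-\tOm(1)$.
\item[\rm(v)] $\phi'(0)=k$, $\ \phi(p)=f'(k)=\log(z/k)$, $\ \phi(1)=k+\gamma$, $\ 0\le\phi'\le z$, and $\tOm(1)\le\phi''\le z^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $x_i=t/(t+\varrho_i)$. Then
\[
a=\sum x_i,\qquad \nu:=\frac{da}{d\log t}=\sum x_i(1-x_i),\qquad s(a)=\sum\frac{px_i(1-x_i)}{1-px_i}.
\]
Also $a/t=F(qt)/F(t)=\prod(1-px_i)\in[q^a,1]$, so $f'(a)=g(t)-g(qt)$. Differentiating the two expressions for $f'$ with respect to $\log t$ gives $\nu f''(a)=s(a)=1-\nu/a$. Hence $f''(a)$ is a weighted mean of the numbers $p/(1-px_i)$, and $pa(1-s(a))=p\nu\le s(a)\le pa$. Since $h'(a)=\log t$, we have $g(t)=a\log t-h(a)$. These facts give (i) and (ii). Applying the last formula at $t$ and at $qt$ gives (iii).

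For $k/2\le t\le z$, both $x_1$ and $1-x_1$ are $\tOm(1)$. Now $\gamma=\int_0^kaf''(a)\,da$ and $f''(a)-p\ge p^2x_1^2(1-x_1)/a$, which proves the second part of (iv). The first part follows by integrating
\[
\frac{d}{d\log t}\Big(\frac{p\,aa^-}{2q}-g(t)+a\Big)=\frac{p\nu}{2q}(a^--qa)+\frac{pa}2\sum x_i(1-x_i)\Big(\frac{px_i}{1-px_i}\Big)^2
\]
over $0<t\le z$, since $a^-\ge qa$ by (ii). Finally, (v) follows from the definitions and $\phi''(\alpha)=z^2\sum(z-z\alpha+\varrho_i)^{-2}$.
\end{proof}

Consequently $z$ and $1/z$ are $\tO(1)$, $\gamma=kf'(k)-f(k)$, and
\begin{equation}\label{Y}
\log Y=n\log m-mf(k)+O(\log n).
\end{equation}
By (v), for $\alpha\in[0,1]$ and for nonnegative $\alpha_i$ with sum at most $1$,
\begin{equation}\label{conv}
\phi(p\alpha)\le\alpha f'(k)-\tOm(\alpha(1-\alpha)),\qquad
\phi\Big(\sum\alpha_i\Big)\le\sum\phi(\alpha_i)+z^2\sum_{i<j}\alpha_i\alpha_j .
\end{equation}

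\subsection{Properties of the random graph}

For a proper $m$-coloring $X$ of an induced subgraph of $G-v$, let $\ell_v(X)$ be the number of colors that $X$ does not use on $N_G(v)$. The following properties hold whp, and we assume them from now on.

\begin{enumerate}
\item[(G1)] $\chi(G)\ge n/(3\log_{1/q}n)$, and any $j\le5$ distinct vertices have $p^jn+O(n^{2/3})$ common neighbors.

\item[(G2)] $|\sum_{u\ne v}(1_{uv\in E(G)}-p)\psi(u,v)|\le n^{1.9}$ for every $\psi$ in a family, fixed in advance, of at most $\exp(n^{1.7})$ symmetric functions $V^2\to[0,1]$. Our family consists of the symmetrized indicators of all sets $S\times T$ and the functions described in the proof of Lemma~\ref{dense}.

\item[(G3)] For every moderate $m$ we have $P(G,m)\le n^6Y$. Moreover, for all $v\in V$, $i\in[n]$ and $\vartheta\in\{\pm1/j:j\in[n]\}$,
\[
\sum_Xe^{\vartheta\ell_v(X)}\le n^6\,Y\,\frac{z^i}{i!}\exp\big((e^\vartheta-1)n/z\big),
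\]
where $X$ runs over the proper $m$-colorings of all induced subgraphs of $G-v$ of order $n-i$.
\end{enumerate}

Indeed, (G1) follows from the first moment bound on the independence number and Chernoff's bound, and (G2) from Hoeffding's inequality. The sum in (G3) has expectation at most
\[
\binom ni(n-i)!\,[t^{n-i}]\big(F(t)+(e^\vartheta-1)F(qt)\big)^m .
\]
This power series has nonnegative coefficients, so we may bound the coefficient by evaluating at $t=z$, where $F(qz)/F(z)=k/z$. Similarly $\E P(G,m)\le Y$. Markov's inequality and a union bound give (G3).

We take $C=\lceil3/\eps\rceil$. By (G1), $m\ge C\chi(G)$ implies $q^{-k}\le n^\eps$.

\subsection{Covers}

We identify a cover with its graph $H$, write $Z(H)$ for its number of colorings, and label the points so that $L(v)=\{v\}\times[m]$. The set $V_c=V\times\{c\}$ is a \emph{layer}. Let $H_0$ be the canonical cover with this labeling. A \emph{defect} of $H$ is a pair of points adjacent in exactly one of $H$ and $H_0$.

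A full cover is given by permutations $\sigma_{uv}$ of $[m]$, one for each edge. We always label it so that the number of defects is as small as possible, namely $D=D(\cov)$. For $x\in L(v)$, let $\alpha_x(c)=|N_H(x)\cap V_c|/d_G(v)$.

For an induced subgraph $\Gamma$ of $H$, let $\op(\Gamma)$ count the ordered triples $(x,y,y')$ in which $y,y'\in N_\Gamma(x)$ are nonadjacent but lie in the lists of adjacent vertices of $G$. If $H$ is full and $\tri$ counts triangles, then $\op(H)=6(\tri(H_0)-\tri(H))$.

\begin{lem}\label{label}
For every $m$ and every full $m$-fold cover $H$:
\begin{enumerate}
\item[\rm(i)] $\op(H)=\Omega(p^9nD)$;
\item[\rm(ii)] $\alpha_x(c)\le2/3$ whenever $x\notin V_c$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For a closed walk in $G$, compose the permutations along it and call the number of moved colors its \emph{twist}. The twists of the triangles of $G$ sum to $\op(H)/6$.

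Choose $w\in V$ uniformly and, independently for each $v$, a uniform common neighbor $v'$ of $w$ and $v$. Relabel $L(v)$ by transporting the labels of $L(w)$ along $wv'v$. The number of defects over an edge $uv$ is then twice the twist of $wu'uvv'w$. Choose a uniform common neighbor $y$ of the vertices of this walk. Its twist is at most the sum of the twists of the five triangles formed by $y$ and its five steps.

For given $u,v$, each outcome $(w,u',v',y)$ has probability $O(p^{-9}n^{-4})$ by (G1). A given triangle arises from $O(n^3)$ tuples $(u,v,w,u',v',y)$. So the expected number of defects is $O(p^{-9}\op(H)/n)$.

(ii) Let $x\in L(v)$ and $x'=(v,c)$. Each point has at most one neighbor in $L(v)$, so $\alpha_x(c)+\alpha_{x'}(c)\le1$. If $\alpha_x(c)>2/3$, then each of $x,x'$ has less than a third of its neighbors in its own layer. Exchanging their labels would reduce the number of defects.
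\end{proof}

Let $\Pi$ be a set of points, let $W:\Pi^2\to[0,1]$ be symmetric and zero inside lists, and let $\lambda_x>0$ for $x\in\Pi$. Define
\[
\Xi(W,\lambda)=\sum_I\ \prod_{x\in I}\lambda_x\prod_{\{x,y\}\subseteq I}(1-W(x,y)),
\]
where $I$ runs over the subsets of $\Pi$ with at most one point in each list. The \emph{Gibbs measure} of $(W,\lambda)$ selects $I$ with probability proportional to its term. We identify a graph with its adjacency matrix.

\begin{lem}\label{compare}
$|\log\Xi(W,\lambda)-\log\Xi(W',\lambda)|\le(\max_x\lambda_x)^2\cut{W-W'}$.
\end{lem}

\begin{proof}
Let $W_t=(1-t)W+tW'$, and sample $I$ from its Gibbs measure. Put $\rho_x=\lambda_x\prod_{y\in I}(1-W_t(x,y))$ if $I$ misses the list of $x$, and $\rho_x=0$ otherwise. Then
\[
\frac d{dt}\log\Xi(W_t,\lambda)=\frac12\,\E\sum_{x,y}(W-W')(x,y)\rho_x\rho_y .
\]
As $0\le\rho_x\le\lambda_x$, the result follows.
\end{proof}

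\section{Proof of Theorem~\ref{stab}}\label{sec3}

Throughout this section $m$ is moderate and $H$ is a full $m$-fold cover. Theorem~\ref{stab} follows from (G3), Lemma~\ref{label}(i) and the next statement.

\begin{prop}\label{global}
$\log Z(H)\ge\log Y+\tOm(\op(H)/n^3)-\tO(\xi^{1/4}n)$.
\end{prop}

For a set $\Pi$ of points, write $\Pi_v=\Pi\cap L(v)$ and $\Pi_U=\bigcup_{v\in U}\Pi_v$. For a graph $K$ on $\Pi$, let $\op^*(K)$ count the ordered triples $(x,y,y')$ in which $y,y'\in N_K(x)$ are nonadjacent and lie in different lists. Put $B=n^{0.55}$.

\begin{lem}\label{dense}
Let $\Gamma=H[\Pi]$. There is a graph $K$ on $\Pi$ with no edges inside lists and maximum degree at most $n$, in which each point has at most $B$ neighbors in any one list, such that
\[
\cut{\Gamma-pK}=\tO(\xi n|\Pi|)\quad\text{and}\quad\op(\Gamma)=p^3\op^*(K)+\tO(\xi n^2|\Pi|).
\]
\end{lem}

\begin{proof}
Let $b=|\Pi|/(\xi n)\le n^{1.02}$. If $b<1$, take $K$ edgeless. Otherwise, at most $\xi n$ of the sets $\Pi_v$ have more than $b$ points, and they meet at most $\xi n|\Pi|$ edges. We leave their points isolated in $K$. Let $A$ be the adjacency matrix of $\Gamma$ on the remaining points.

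Put $\theta=\xi/\sqrt b$. Let $\mathcal W$ be the convex set of symmetric matrices $W$ on these points which have entries in $[0,1]$, vanish inside lists, and satisfy $\sum_{y\in L(v)}W(x,y)\le1/\theta$ for all $x,v$. We claim that $\cut{A-pW}=O(\xi n|\Pi|)$ for some $W\in\mathcal W$. By the minimax theorem, it suffices to find, for each convex combination $M$ of matrices $\pm\frac12(1_S1_T^\top+1_T1_S^\top)$, some $W\in\mathcal W$ with $\langle M,A-pW\rangle=O(\xi n|\Pi|)$.

By sampling and Hoeffding's inequality, some average $M'$ of $t=\lceil n^{0.09}\rceil$ such matrices is within $\xi^4$ of $M$ in every entry. The entry $M'(x,y)$ is determined by $t$ signs and by labels of $2t$ bits attached to $x$ and to $y$.

Select each point independently with probability $\theta$. For $u\ne v$, let $\psi(u,v)$ be the maximum of $0$ and the values of $M'$ on selected pairs in $L(u)\times L(v)$. If it is positive, mark one pair attaining it. Except with probability $n^{-10}$, at most $n^{0.51}$ points are selected in each list. In that case $\psi$ is determined by $O(n^{1.6})$ bits, by a rule independent of $G$ and $H$. We include all such functions in the family of (G2).

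Define $W(x,y)=\theta^{-2}\Pr[xy\text{ is marked}]$. Then $W\in\mathcal W$, the sum of its entries is at most $n^2\theta^{-2}=n|\Pi|\xi^{-3}$, and $\langle M',W\rangle=\theta^{-2}\E\sum_{u\ne v}\psi(u,v)$.

The edges of $A$ between two lists form a matching of size at most $b$. Each of them is the only one with both ends selected with probability at least $\theta^2(1-\theta^2b)=\theta^2(1-\xi^2)$. Hence, by (G2),
\[
\langle M',A\rangle\le\theta^{-2}\,\E\sum_{u\neq v}1_{uv\in E(G)}\psi(u,v)+\xi^2n|\Pi|\le p\langle M',W\rangle+2\theta^{-2}n^{1.9}+\xi^2n|\Pi| .
\]
Here $\theta^{-2}n^{1.9}\le\xi n|\Pi|$, and replacing $M'$ by $M$ costs $O(\xi n|\Pi|)$. The claim follows.

Let $K$ contain each pair $xy$ independently with probability $W(x,y)$. The entries of $W$ sum to $\tO(n|\Pi|)$, and $1/\theta\le n^{0.52}$. By Bernstein's inequality and a union bound, some outcome has $\cut{K-W}=\tO(\sqrt n|\Pi|)$ and respects the bound $B$. Now
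\[
\sum_x|d_\Gamma(x)-p\,d_K(x)|\le2\cut{\Gamma-pK},\qquad d_\Gamma(x)\le pn+O(n^{2/3}).
\]
So deleting $\tO(\xi n|\Pi|)$ edges of $K$ brings its maximum degree down to $n$.

Finally, applying (G2) to the vertices whose lists meet $N_\Gamma(x)$ gives
\[
\op(\Gamma)=p\sum_xd_\Gamma(x)^2-\operatorname{tr}\Gamma^3+O(n^{1.9}|\Pi|),
\]
while $\op^*(K)=\sum_xd_K(x)^2-\operatorname{tr}K^3+O(Bn|\Pi|)$. The rows of $\Gamma$ and $pK$ have norm at most $\sqrt n$. Replacing one factor at a time and using Grothendieck's inequality gives $\operatorname{tr}\Gamma^3-\operatorname{tr}(pK)^3=O(n\cut{\Gamma-pK})$. The sums $\sum d_\Gamma^2$ and $\sum(pd_K)^2$ differ by the same order.
\end{proof}

The next lemma is the main estimate. Its error term is proportional to $|\Pi|$, which will be essential in Section~\ref{sec4}.

\begin{lem}\label{process}
Let $\Gamma=H[\Pi]$ and $k/2\le\kappa\le k$. Suppose that $\mu_v:=1-\kappa|\Pi_v|/n\ge\xi$ for all $v$, and that $0<\lambda_x\le\Lambda/n$ for all $x\in\Pi$, where $\Lambda\ge1$. Then
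\[
\log\Xi(\Gamma,\lambda)\ge\frac\kappa n\sum_{x\in\Pi}\log\frac{n\lambda_x}\kappa-\sum_v\mu_v\log\mu_v-\frac{2|E(\Gamma)|}{pn^2}f(\kappa)+\tOm\Big(\frac{\op(\Gamma)}{n^3}\Big)-\tO\Big(\frac{\Lambda^2\xi|\Pi|}n\Big).
\]
\end{lem}

\begin{proof}
Take $K$ from Lemma~\ref{dense}. By Lemma~\ref{compare}, it suffices to bound $\Xi(pK,\lambda)$. In this proof, $\sim$ denotes adjacency in $K$, and $\theta_x=d_K(x)/n\le1$.

We build a set $I$ by processing the vertices in uniformly random order. Let $U$ be the set of unprocessed vertices and $j=|U|$. Each $x\in\Pi_U$ has a weight $\mu_x$, initially $\kappa/n$. Throughout, we put
\[
\mu_v=1-\sum_{x\in\Pi_v}\mu_x,\qquad a_x=j\mu_x,\qquad N_x=|N_K(x)\cap I|,\qquad r_x=\frac1{j-1}\sum_{y\in\Pi_U,\,y\sim x}\mu_y .
\]
When $w$ is processed, we add $y\in\Pi_w$ to $I$ with probability $\mu_y$, and add nothing with probability $\mu_w$. The \emph{score} of the step is $\log(\lambda_yq^{N_y}/\mu_y)$ or $-\log\mu_w$, respectively. A point $x\in\Pi_{U-w}$ is \emph{hit} if it is adjacent to the added point. Its new weight is
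\[
\mu_x'=\mu_x-\frac{s(a_x)}j\big(1_{x\text{ is hit}}-r_x\big).
\]
Given that $x\notin\Pi_w$, it is hit with probability $r_x$, so its weight does not change on average.

We stop when $j\le\xi n$, or earlier if one of the following conditions fails:
\begin{equation}\label{stop}
\big||N_K(x)\cap\Pi_U|-j\theta_x\big|\le n^{0.8}\quad(x\in\Pi),\qquad\mu_v\ge\xi/2\quad(v\in U).
\end{equation}
Given the order, the final set $I$ determines the whole run. The total score is the logarithm of the term of $I$ in $\Xi(pK,\lambda)$ divided by its conditional probability. By Jensen's inequality,
\begin{equation}\label{score}
\log\Xi(pK,\lambda)\ge\E(\text{total score}).
\end{equation}

\begin{Cl}\label{c1}
Before stopping, $q^{N_x}\kappa/n\le\mu_x\le2\kappa/j$ and $r_x\le5\kappa/j$. An early stop has probability at most $n^{-20}$.
\end{Cl}

\noindent\emph{Proof.}
The lower bound follows from $s(a)\le pa$. Since $s\le1$, the first condition in (\ref{stop}) gives
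\[
\max\mu_x'\le\Big(1+\frac{j+n^{0.8}}{j(j-1)}\Big)\max\mu_x.
\]
Thus $\max a_x$ grows by a factor of at most $1+n^{0.8}/j^2$ per step, and by less than $2$ in total. This gives the upper bounds.

The number $|N_K(x)\cap\Pi_U|$ is a sum of $j$ terms sampled without replacement from $n$ numbers in $[0,B]$ with total at most $n$. Bernstein's inequality therefore handles the first condition in (\ref{stop}). The process $\mu_v$, frozen when $v$ is processed, is a martingale. Its increments are $O(B/j)$, and their conditional variance is at most
\begin{equation}\label{var}
Bj^{-2}\sum_{x\in\Pi_v}r_x\le5\kappa B|\Pi_v|/j^3 .
\end{equation}
The total variance is $O(n^{-0.43})$, so Freedman's inequality handles the second condition. Also, $\mu_v\ge\xi/4$ after any step.
\claimend

Define
\[
\Psi=\sum_{x\in\Pi_U}\Big(\mu_x\log\frac{\lambda_xq^{N_x}}{\mu_x}-\frac{\theta_x}jf(j\mu_x)\Big)-\sum_{v\in U}\mu_v\log\mu_v,\qquad
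\cQ=\sum_{xy\in E(K[\Pi_U])}(\mu_x-\mu_y)^2 .
\]

\begin{Cl}\label{c2}
Given the past, the expectation of the score of a step plus the change in $\Psi$ is at least $p\cQ/j-\tO(n^{0.8}|\Pi|/j^3)$.
\end{Cl}

\noindent\emph{Proof.}
The expected score, together with the removal of the terms belonging to $w$, contributes exactly $j^{-2}\sum_x\theta_xf(a_x)$. By (\ref{var}), the remaining terms $-\mu_v\log\mu_v$ lose $\tO(B|\Pi|/(\xi j^3))$ in expectation.

Fix $x$ and condition on $x\notin\Pi_w$. Put $a=a_x$ and $a'=j\mu'_x$, so that $\E a'=a$. First keep $j$ fixed. Since $f$ is convex and $\theta_x\le1$, the term of $x$ changes in expectation by at least
\[
\frac1j\Big(\log q\cdot\E\big(a'1_{x\text{ is hit}}\big)-\E\Br(a',a)\Big).
\]
If $x$ is hit, then $a'=a^-+s(a)r_x\in[a^-,a]$, so $\Br(a',a)\le\Br(a^-,a)$. Otherwise $a'=a+s(a)r_x$, and $\Br(a',a)=\tO(r_x^2)$ because $h''\le1/a+p/q$ on $[a,\infty)$ and $s(a)^2\le a$. By Lemma~\ref{F}(iii), the expected change is at least $-r_xf'(a)/j-\tO(j^{-3})$.

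Replacing $j$ by $j-1$ then adds $\theta_x(af'(a)-f(a))/j^2+\tO(j^{-3})$ in expectation. Here we use Taylor's theorem, the bound on $f''$, and $\E|a'-a|\le2r_x$.

Multiply these contributions by $\Pr[x\notin\Pi_w]=1-1/j$ and sum. Up to the allowed error, the total is at least
\[
\frac1{j^3}\sum_{x\in\Pi_U}f'(a_x)\Big(j\theta_xa_x-\sum_{y\in\Pi_U,\,y\sim x}a_y\Big).
\]
By (\ref{stop}), we may replace $j\theta_x$ by $|N_K(x)\cap\Pi_U|$. The expression becomes
\[
\frac1{j^3}\sum_{xy\in E(K[\Pi_U])}(a_x-a_y)\big(f'(a_x)-f'(a_y)\big),
\]
which is at least $p\cQ/j$ as $f''\ge p$.
\claimend

\begin{Cl}\label{c3}
For $n/2\le j\le3n/4$, we have $\E\cQ\ge\tOm(\op^*(K)/n^3)-\tO(B|\Pi|/n^2)$.
\end{Cl}

\noindent\emph{Proof.}
Early stops contribute negligibly by Claim~\ref{c1}. Consider a step with $j\ge n/2$ and an edge $xy$ of $K[\Pi_U]$. Condition on $x,y\notin\Pi_w$, which has probability $1-2/j$. The hit probabilities differ from $r_x,r_y$ by $\tO(B/n^2)$, so the mean change in $\mu_x-\mu_y$ is $\tO(B/n^3)$.

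With probability at least $1/2$, neither point is hit. If only $x$ is hit, the resulting difference is smaller than in that case by $s(a_x)/j$. So the conditional variance of $\mu'_x-\mu'_y$ is at least $s(a_x)^2\sum_{y'}\mu_{y'}/(2j^3)$, summed over those $y'\in\Pi_U$ for which $(x,y,y')$ is counted by $\op^*(K)$. Hence
\[
\E[\cQ'\mid\text{past}]\ge\Big(1-\frac2j\Big)\cQ+\Omega(n^{-3})\sum_{(x,y,y')}s(a_x)^2\mu_{y'}-\tO(B|\Pi|/n^3),
\]
where the sum is over such triples in $\Pi_U$.

For a fixed triple, all three points remain in $\Pi_U$ with probability at least $1/9$, and $\E(N_x+N_{y'})\le10\kappa$. Thus, with probability at least $1/20$, they remain and $N_x+N_{y'}\le200\kappa$. On this event $s(a_x)^2\mu_{y'}=\tOm(1/n)$, by Claim~\ref{c1} and Lemma~\ref{F}(ii). Iterating from $j=n$ proves the claim, since the product of the factors $1-2/j$ is at least $1/5$.
\claimend

Since $\mu\log(\lambda/\mu)+\mu\le\lambda$ and $-\mu_v\log\mu_v\le1-\mu_v$, we always have $\Psi\le\sum_{x\in\Pi_U}\lambda_x$. The final value of $\Psi$ therefore has expectation at most $2\Lambda\xi|\Pi|/n$. The errors in Claim~\ref{c2} sum to $\tO(n^{-0.18}|\Pi|/n)$. The lemma now follows from (\ref{score}), Claims~\ref{c2} and~\ref{c3}, the initial value of $\Psi$, and the two estimates in Lemma~\ref{dense}.
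\end{proof}

\begin{proof}[Proof of Proposition~\ref{global}]
Let $\Pi$ be the set of all points, $\Lambda=\xi^{-1/4}$ and $\lambda=\Lambda/n$. For a constant field $\lambda'$, write $\Phi_W(\lambda')=\log\Xi(W,\lambda')-n\log\lambda'$. Lemma~\ref{process} with $\kappa=(1-\xi)k$, together with (\ref{Y}), gives
\begin{equation}\label{partial}
\Phi_H(\lambda)\ge\log Y+\tOm(\op(H)/n^3)-\tO(\xi^{1/2}n).
\end{equation}
It remains to turn partial colorings into colorings. Call $v$ \emph{empty} if $I\cap L(v)=\emptyset$. The function $\Phi_W$ is convex in $\log\lambda'$, and its derivative is minus the expected number of empty vertices.

\begin{Cl}\label{c4}
Under the Gibbs measure of $(H,\lambda)$, the expected number of empty vertices is $\tO(n/\Lambda)$.
\end{Cl}

\noindent\emph{Proof.}
Take $K$ from Lemma~\ref{dense}. First consider the Gibbs measure of $(pK,\lambda')$, where $\lambda/e\le\lambda'\le\lambda$. Let $\pi_v$ be the probability that $v$ is empty, and let $u=\sum\pi_v$. Let $T_v$ be the expected number of edges of $K$ between $L(v)$ and $I$, given that $v$ is empty. By Jensen's inequality, $1/\pi_v\ge\lambda'm\,q^{T_v/m}$.

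Let $S$ be the union of the lists of the empty vertices. Let $\rho_y\le\lambda$ be the probability that $y\in I$, given the part of $I$ outside the list of $y$. The numbers $\rho_y$ sum to at most $1$ in each list. As $K$ has no edges inside lists,
\[
\sum_v\pi_vT_v=\E\langle1_S,K\rho\rangle\le\frac1p\Big(\E\langle1_S,H\rho\rangle+\lambda\cut{H-pK}\Big)\le\frac{\Delta(G)}pu+\tO(\Lambda\xi n^2).
\]
If $u\ge n/\Lambda$, this is at most $3nu$. Then the vertices with $T_v\le6n$ account for at least half of $u$, and each of them has $\pi_v=\tO(1/\Lambda)$. So $u=\tO(n/\Lambda)$ in either case.

It follows that $\Phi_{pK}(\lambda/e)-\Phi_{pK}(\lambda)=\tO(n/\Lambda)$. By Lemma~\ref{compare} the same holds for $\Phi_H$, since $\Lambda^2\xi\le1/\Lambda$. Convexity gives the claim.
\claimend

Sample $I$ from the Gibbs measure of $(H,\lambda)$. Call $v$ \emph{poor} if at most $n/\sqrt\Lambda$ points of $L(v)$ have no neighbor in $I$. Given $I\setminus L(v)$, a poor vertex is empty with probability at least $1/(2\sqrt\Lambda)$. So the expected number of poor vertices is $\tO(n/\sqrt\Lambda)$. With probability at least $1/2$, there are at most $u_1=\tO(n/\Lambda)$ empty vertices and at most $m/10$ poor vertices.

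Fix such an $I$. For each empty vertex in turn, choose a point of its list which
\begin{itemize}
\item has at most $2k$ neighbors in $I$;
\item has no neighbor in $I$ belonging to a poor vertex; and
\item is not adjacent to a previously chosen point.
\end{itemize}
These conditions exclude at most $m/2+m/10+u_1<m$ points. Remove from $I$ the at most $2ku_1$ neighbors of the chosen points. Their vertices are not poor and $(2k+1)u_1<n/\sqrt\Lambda$, so they can be recolored greedily.

We obtain a coloring that differs from $I$ in $\tO(n/\Lambda)$ lists. Each coloring arises from at most $\exp(\tO(n/\Lambda))$ sets $I$, and each of these has $\lambda^{|I|-n}\le n^{u_1}$. Thus $\log Z(H)\ge\Phi_H(\lambda)-\tO(n/\Lambda)$, and (\ref{partial}) finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec4}
\setcounter{Cl}{0}

\subsection{Covers close to the canonical cover}

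In this subsection $m$ is moderate and $q^{-k}\le n^\eps$. A \emph{system} $\cS$ consists of a set $U\subseteq V$, a set $Q\subseteq U\times[m]$ of points, and a graph on $Q$ which is a subgraph of an $m$-fold cover. Its colorings are the independent sets with one point in $L(v)$ for each $v\in U$, and $Z(\cS)$ is their number. Its defects are the pairs in $Q$ adjacent in exactly one of $\cS$ and $H_0$.

Call $\cS$ \emph{$\delta$-close} if $|V\setminus U|\le\delta n$ and, for each $v\in U$, the list $L(v)$ has at most $\delta n$ points outside $Q$ and meets at most $\delta n^2$ defects. We assume $\delta_2\le\delta=O(\delta_4)$. Deleting $O(\delta n)$ vertices, and $O(\delta n)$ points from each list, leaves an $O(\delta)$-close system. All systems in the next two proofs arise in this way.

\begin{lem}\label{ratio}
If $\cS$ is $\delta$-close and $v\in U$, then $Z(\cS-v)>0$ and
\[
Z(\cS)/Z(\cS-v)=\big(1+\tO(\delta^{1/8})\big)n/z .
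\]
\end{lem}

\begin{proof}
Let $m'=m-\lfloor\delta n\rfloor$, which is moderate. Keep $m'$ points of $Q$ in each list of $\cS-v$, and extend the result to a full $m'$-fold cover of $G$. Since $z$ minimizes $t^{-n}F(t)^m$, we have $\log Y_m\le\log Y_{m'}+\tO(\delta n)$. Proposition~\ref{global} therefore gives
\begin{equation}\label{low}
\log Z(\cS-v)\ge\log Y-\tO(\delta n).
\end{equation}

Call a point \emph{special} if it lies in more than $\sqrt\delta n$ defects, or in a defect meeting $L(v)$. There are at most $2\sqrt\delta n^2$ special points. Let $X$ be a coloring of $\cS-v$, and let $\ell(X)$ be its number of extensions to $\cS$. Choose a maximal $X'\subseteq X$ which contains no special point and is independent in $H_0$, and put $i=|X\setminus X'|$. Then $X'$ is a proper coloring of an induced subgraph of $G-v$, and $|\ell(X)-\ell_v(X')|\le i+\delta n$.

By maximality, each point of $X\setminus X'$ is special or forms a defect with a point of $X'$. Given $X'$, there are at most $M=3\sqrt\delta n^2$ such points, and hence at most $M^i/i!$ possibilities for $X$. For $\vartheta=\pm1/\lceil\delta^{-1/8}\rceil$, property (G3) yields
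\begin{align*}
\sum_Xe^{\vartheta\ell(X)}&\le n^6Y\exp\big(\delta n+z+(e^\vartheta-1)n/z\big)\sum_{i\ge0}\frac{(eMz)^i}{i!^2}\\
&\le Y\exp\big((e^\vartheta-1)n/z+\tO(\delta^{1/4}n)\big).
\end{align*}
For uniformly random $X$, (\ref{low}) and Jensen's inequality give
\[
\vartheta\,\E\ell(X)\le(\vartheta+\vartheta^2)n/z+\tO(\delta^{1/4}n).
\]
The two signs of $\vartheta$ prove the lemma, because $\E\ell(X)=Z(\cS)/Z(\cS-v)$.
\end{proof}

Let $I$ be a uniformly random coloring of $\cS$, and put $\cost(T)=-\log\Pr[I\cap T=\emptyset]$. For $x\in Q$, let $\df(x)$ be the number of defects containing $x$, divided by $n$. Set
\[
\zeta_c=\delta^{1/8}+\frac1n\Big(|V_c\setminus Q|+\sum_{x\in V_c\cap Q}\df(x)\Big),
\]
and write $\zeta_x=\zeta_c$ for $x\in V_c$.

\begin{lem}\label{local}
Let $\cS$ be $\delta$-close.
\begin{enumerate}
\item[\rm(i)] If $T\subseteq Q$ has at most $\delta n$ points in each list, then
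\[
\cost(T)\le\sum_c\phi(|T\cap V_c|/n)+\frac1n\sum_{x\in T}\tO\big(\df(x)+\sqrt{\zeta_x}\big).
\]
\item[\rm(ii)] Let $x,y\in Q$ be nonadjacent points in the lists of adjacent vertices of $G$. Up to an error $\tO(\df(x)+\df(y)+\zeta_x+\zeta_y)$, the quantity $n^2\Pr[x,y\in I]$ equals $kk^-/q$ if $x,y$ lie in the same layer, and $k^2$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{ratio}, $\Pr[J\subseteq I]\le(2z/n)^{|J|}$ whenever $|J|\le\delta n$. Deleting points one at a time gives the crude bound $\cost(T)=\tO(|T|/n)$ for $T$ as in (i). We next show that
\begin{equation}\label{layer}
\cost(T)=\phi(|T|/n)+\tO(\zeta_c)\qquad\text{for all }T\subseteq V_c\cap Q .
\end{equation}

Let $\omega(J)$ be the number of colorings with $I\cap V_c=J$. Suppose that $J\cup\{x\}$ is independent and $|J|<\sqrt n$. Then $\omega(J)$ counts the colorings of the system obtained by deleting $V_c$, the vertices of $J$ and the neighbors of $J$. To pass to $\omega(J\cup\{x\})$, we delete one more vertex and at most $n\df(x)$ more points. By Lemma~\ref{ratio} and the crude bound, $\omega(J\cup\{x\})/\omega(J)$ lies between two numbers $\lambda_x^-$ and $\lambda_x^+$ that do not depend on $J$ and satisfy
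\[
0<\lambda_x^\pm\le2z/n,\qquad|n\lambda_x^\pm-z|=\tO(\delta^{1/8}+\df(x)).
\]

Fix $S\subseteq V_c\cap Q$. Sets $J$ with $|J|\ge\sqrt n$ contribute at most $e^{-\sqrt n}$ to each of the following sums, since $z=\tO(1)$ and $\Pr[|I\cap V_c|\ge i]\le(2z)^i/i!$ for $i=\lceil\sqrt n\rceil$. Up to this error, $\sum_{J\subseteq S}\omega(J)/\omega(\emptyset)$ lies between $\Xi(\cS[S],\lambda^-)$ and $\Xi(\cS[S],\lambda^+)$.

Changing one field by $t$ changes $\log\Xi$ by at most $|t|$, so we may replace all fields by $z/n$ at a cost of $\tO(\zeta_c)$. By (G2) and Lemma~\ref{compare}, we may replace the graph $\cS[S]$ by the matrix with all off-diagonal entries $p$ at the same cost. This leaves
\[
\log\sum_i\binom{|S|}i(z/n)^iq^{\binom i2}=g(z|S|/n)+\tO(n^{-1/2}),
\]
where we used $(|S|-\sqrt n)_+^i\le i!\binom{|S|}i\le|S|^i$ for $i\le\sqrt n$. Taking $S=V_c\cap Q$ and $S=(V_c\cap Q)\setminus T$ proves (\ref{layer}).

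For $x\in L(v)$, the probability $\Pr[x\in I]$ is $Z(\cS-v)/Z(\cS)$ times the probability, in $\cS-v$, of avoiding all neighbors of $x$. By (G1), $(p+\tO(\df(x)+\zeta_x))n$ of these lie in the layer of $x$, and at most $n\df(x)$ lie elsewhere. Since $e^{-\phi(p)}=k/z$, (\ref{layer}) and the crude bounds give
\begin{equation}\label{marg}
n\Pr[x\in I]=k+\tO(\df(x)+\zeta_x).
\end{equation}

The same argument with two vertices deleted proves (ii). If $x,y$ lie in different layers, we apply (\ref{layer}) to each layer in turn and obtain $z^2e^{-2\phi(p)}=k^2$. If they lie in the same layer, their neighborhoods cover a proportion $1-q^2$ of it, up to the stated error. We then obtain $z^2F(q^2z)/F(z)=kk^-/q$.

For (i), delete $T$ one layer at a time. Deletions in other layers do not increase $\df(x)$ or $\zeta_c$, apart from a constant factor in $\delta$. If $|T\cap V_c|\ge\sqrt{\zeta_c}\,n$, use (\ref{layer}). Otherwise, delete the points of $T\cap V_c$ singly, which increases $\zeta_c$ by at most $\sqrt{\zeta_c}$, and use (\ref{marg}) together with $k\alpha\le\phi(\alpha)$.
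\end{proof}

\subsection{A minimizing cover has no defects}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m\ge C\chi(G)$, and let $H$ be a full $m$-fold cover with the fewest colorings. We shall show that $D=0$.

This suffices. A cover that is not full can be extended to a full cover without gaining colorings. If that extension is canonical, a missing edge $(u,c)(v,c)$ provides an extra coloring: give $u$ and $v$ the color $c$, and color the rest of $G$ with the other $m-1\ge\chi(G)$ colors.

Suppose, then, that $D>0$.

\begin{Cl}
$m\le n^{1+10\eps}$, so that $m$ is moderate.
\end{Cl}

\noindent\emph{Proof.}
Assume otherwise, and replace the permutations of $H$ by the identity one at a time. Let $H'$ and $H''$ be the covers before and after the step at the edge $uv$, and suppose that $\sigma_{uv}$ moves $i$ colors. Let $Z^*$ be the number of colorings of their common restriction to $G-u-v$.

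In a uniformly random such coloring, each vertex has between $m-n$ and $m$ choices given the others. So a given point is used with probability $1/m+O(n/m^2)$, and two given points are both used with probability $O(m^{-2})$. If $x\in L(u)$ and $y\in L(v)$ have $t$ common neighbors, then no neighbor of either is used with probability
\[
1-\frac{d_G(u)+d_G(v)-2-t}m+O(n^2/m^2).
\]
Summing over the permitted pairs $x,y$ gives $Z(H'')=(1+O(n/m))m^2Z^*$ and
\[
Z(H')-Z(H'')=Z^*\Big(\frac{\tri(H'')-\tri(H')}m+O(in^2/m^2)\Big).
\]
The triangle counts differ by at most $in$. Taking logarithms and summing over the steps, we obtain
\[
\log Z(H)-\log Z(H_0)=\frac{\op(H)}{6m^3}+O(Dn^2/m^4).
\]
This is positive by Lemma~\ref{label}(i), contrary to the choice of $H$.
\claimend

Since $Z(H)\le P(G,m)\le n^6Y$, Proposition~\ref{global} and Lemma~\ref{label}(i) now give $D=\tO(\xi^{1/4}n^3)$.

\begin{Cl}\label{lists}
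Every list meets at most $\delta_3n^2$ defects.
\end{Cl}

\noindent\emph{Proof.}
Let $U_0$ be the set of vertices whose lists meet more than $\delta_2n^2$ defects. Then $|U_0|\le\delta_2n$. Suppose that $L(v)$ meets more than $\delta_3n^2$ defects, and obtain $H'$ from $H$ by making all permutations at $v$ the identity.

Fix an independent set $X$ of $H$ with one point in the list of each vertex of $U_0-v$. Let $\cS$ be the system that $H$ induces on $V\setminus U_0$ after the neighbors of $X$ are deleted. It is $\delta_2$-close, and it remains so when $v$ is restored as in $H'$. By Lemma~\ref{ratio}, the number of colorings of $H'$ containing $X$ is $(1+\tO(\delta_2^{1/8}))Z(\cS)n/z$.

The corresponding number for $H$ is $Z(\cS)\sum_xe^{-\cost(N_H(x)\cap Q)}$, summed over the at least $m-\delta_2n$ points $x\in L(v)$ with no neighbor in $X$. For $x=(v,c_0)$, Lemma~\ref{local}(i), (\ref{conv}) and Lemma~\ref{label}(ii) give
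\[
\cost(N_H(x)\cap Q)\le f'(k)-\tOm\big(1-\alpha_x(c_0)\big)+\frac1n\sum_{y\in N_H(x)\cap Q}\tO\big(\df(y)+\sqrt{\zeta_y}\big)+\tO(n^{-1/3}).
\]
The numbers $1-\alpha_x(c_0)$ have sum at least $\delta_3n/2-\delta_2n$. The sets $N_H(x)$ are disjoint, $\sum_y\df(y)\le\delta_2n^2$, and $\sum_c\zeta_c=\tO(\delta_2^{1/8}n)$. So, by the Cauchy--Schwarz inequality, the error terms have sum $\tO(\delta_2^{1/16}n)$.

Using $e^{-t}\ge1-t$ and $me^{-f'(k)}=n/z$, we find that at least $(1+\tOm(\delta_3))Z(\cS)n/z$ colorings of $H$ contain $X$. Summing over $X$ gives $Z(H)>Z(H')$, a contradiction.
\claimend

We now isolate the part of $H$ in which defects are dense. With $\df$ computed in $H$, call a layer \emph{bad} if the sum of $\df(x)$ over it exceeds $\delta_4n$, and \emph{good} otherwise. Let $R$ consist of the bad layers and all points with $\df(x)>\delta_5$. Let $b$ be the number of bad layers, and put
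\[
r=|R|/n,\qquad\delta=\delta_3^{1/2},\qquad\eta=\delta_4/\delta_5 .
\]
By Claim~\ref{lists}, each list has at most $2\delta_3n/\delta_4\le\delta n$ points in $R$. Each good layer has at most $\eta n$ points in $R$, and
\begin{equation}\label{r}
r\le4D/(\delta_4n^2).
\end{equation}
The system $H-R$ is $\delta$-close, and all its points satisfy $\df(x)\le\delta_5$ and $\zeta_x=O(\eta)$. The same bounds hold after any of its defects are removed.

Let $H-R$ have $d^+n^2$ edges not in $H_0$, and let $H_0-R$ have $d^-n^2$ edges not in $H$. Put $d=d^++d^-$. Let $\beta pn^2$ be the number of edges of $H$ with exactly one end in $R$. In $H_0$, the number of such edges is $(1+\tO(\eta))(r-b)pn^2$. Each point has the same degree in $H$ and $H_0$, so summing the degrees outside $R$ gives
\begin{equation}\label{balance}
p(\beta-r+b)=2(d^--d^+)+\tO(\eta(r-b)).
\end{equation}
In particular, $r-b=\tO(\beta+d)$. We pass from $H_0$ to $H$ in three steps.

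\begin{Cl}\label{A}
$\log Z(H_0)-\log Z(H_0-R)\le kr+\gamma b+\tO\big(\delta^{1/16}r+\eta(\beta+d)\big)$.
\end{Cl}

\noindent\emph{Proof.}
Apply Lemma~\ref{local}(i) to $H_0$ with $T=R$. Use $\phi(1)=k+\gamma$ for bad layers, and $\phi(\alpha)\le k\alpha+z^2\eta\alpha$ for good ones.
\claimend

\begin{Cl}\label{B}
$\log Z(H-R)-\log Z(H_0-R)\ge\gamma(\beta-r+b)+\tOm(d)-\tO(\eta(\beta+d))$.
\end{Cl}

\noindent\emph{Proof.}
Starting from $H_0-R$, first delete the $d^-n^2$ edges and then add the $d^+n^2$ edges, one at a time. Every intermediate graph is a subgraph of $H_0$ or of $H$. Adding an edge $xy$ multiplies the number of colorings by $1-\Pr[x,y\in I]$. By Lemma~\ref{local}(ii) and Lemma~\ref{F}(iv), the total change in the logarithm is
\[
\frac{kk^-}qd^--k^2d^++\tO(\delta_5d)\ge\frac{2\gamma}p(d^--d^+)+\tOm(d).
\]
Now apply (\ref{balance}).
\claimend

\begin{Cl}\label{C}
The following inequality holds:
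\[
\log\frac{Z(H)}{Z(H-R)}\ge kr+\gamma(r-\beta)+\tOm\Big(\delta_5\beta+\frac{\op(H[R])}{n^3}\Big)-\tO\big(\delta^{1/16}r+\sqrt\eta\,\beta+\delta_5d\big).
\]
\end{Cl}

\noindent\emph{Proof.}
For $x\in R\cap L(v)$, put
\[
T_{x,c}=(N_H(x)\cap V_c)\setminus R,\qquad\beta_{x,c}=\frac{|T_{x,c}|}{d_G(v)},\qquad\lambda_x=\frac zn\exp\Big(-\sum_c\phi(|T_{x,c}|/n)\Big).
\]
We always have $1-\beta_{x,c}\ge\delta_5/2$. If $x\notin V_c$, this follows from Lemma~\ref{label}(ii). If $x\in V_c$ and $T_{x,c}\ne\emptyset$, then $V_c$ is good, so $\df(x)>\delta_5$. Writing $\beta_x=\sum_c\beta_{x,c}$, we obtain from (\ref{conv}) that
\[
\log(n\lambda_x/k)\ge(1-\beta_x)f'(k)+\tOm(\delta_5\beta_x)-\tO(n^{-1/3}).
\]
Up to errors $\tO(n^{-1/3}r)$, we have $\frac1n\sum_x\beta_x=\beta$ and $2|E(H[R])|/(pn^2)=r-\beta$.

Apply Lemma~\ref{process} with $\Pi=R$, $\kappa=k$ and $\Lambda=\max\{z,1\}$. Here $-\sum\mu_v\log\mu_v\ge\sum\mu_v(1-\mu_v)\ge(1-k\delta)kr$. Since $\gamma=kf'(k)-f(k)$, it follows that
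\begin{equation}\label{XiR}
\log\Xi(H[R],\lambda)\ge kr+\gamma(r-\beta)+\tOm\big(\delta_5\beta+\op(H[R])/n^3\big)-\tO(\delta r).
\end{equation}

Sample $J$ from the Gibbs measure of $(H[R],\lambda)$, conditioned on $|J|\le\delta n$. Before conditioning, $\E|J|\le zr$, so the excluded event has probability at most $zr/(\delta n)\le1/2$. Hence a given point lies in $J$ with probability at most $2z/n$, and a given pair with probability at most $2(z/n)^2$. Let $Z_J$ count the colorings of $H$ whose intersection with $R$ is $J$. By Jensen's inequality,
\begin{equation}\label{jen}
\log Z(H)\ge\log\Xi(H[R],\lambda)+\E\Big(\log Z_J-\sum_{x\in J}\log\lambda_x\Big)-\tO(r/(\delta n)).
\end{equation}

To estimate $Z_J$, delete from $H-R$ the vertices of $J$, using Lemma~\ref{ratio}. Then delete the set $T$ of remaining neighbors of $J$, using Lemma~\ref{local}(i). With the second inequality in (\ref{conv}), this gives
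\[
\log\frac{Z_J}{Z(H-R)}\ge\sum_{x\in J}\log\lambda_x-\tO\Big(\delta^{1/8}|J|+\sum_c\sum_{x\ne x'\in J}\frac{|T_{x,c}||T_{x',c}|}{n^2}+\frac1n\sum_{y\in T}\big(\sqrt\eta+\df^\circ(y)\big)\Big),
\]
where $\df^\circ$ is computed in $H-R$. We bound the expectation of each error term.
\begin{itemize}
\item We have $\E|J|=\tO(r)$ and $\E|T|=\tO(\beta n)$.
\item For each $c$, we have $\sum_{x\in R}|T_{x,c}|\le(\delta_4+\eta)n^2$, and these sums add up to $\beta pn^2$. So the double sum has expectation $\tO(\eta\beta)$.
\item Each $y\notin R$ has at most $(\delta_5+\eta)n$ neighbors in $R$, so $\Pr[y\in T]=\tO(\delta_5)$. As $\sum_y\df^\circ(y)=2dn$, the term involving $\df^\circ$ has expectation $\tO(\delta_5d)$.
\end{itemize}
Combining these estimates with (\ref{XiR}) and (\ref{jen}) proves the claim.
\claimend

When Claims~\ref{A}, \ref{B} and~\ref{C} are combined, the terms in $k$ and $\gamma$ cancel. Since $\sqrt\eta\le\delta_5^{49}$, what remains is
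\begin{equation}\label{fin}
\log Z(H)-\log Z(H_0)\ge\tOm\big(\delta_5\beta+d+\op(H[R])/n^3\big)-\tO(\delta^{1/16}r).
\end{equation}
Consider a triple $(x,y,y')$ counted by $\op(H)$ but not by $\op(H[R])$. Either one of $xy,xy'$ has exactly one end in $R$, or one of its three pairs is a defect of $H-R$. Each pair lies in $O(n)$ triples, so
\[
\op(H)\le\op(H[R])+O(n^3(\beta+d)).
\]
By Lemma~\ref{label}(i), the first term on the right of (\ref{fin}) is therefore $\tOm(\delta_5D/n^2)$. By (\ref{r}) and $\delta^{1/16}\le\delta_4^3$, the second is $\tO(\delta_4^2D/n^2)$. As $D>0$, we obtain $Z(H)>Z(H_0)$, contrary to the choice of $H$.
\end{proof}

\section{Study on sparser random graphs}\label{sec5}

Some lower bound on $p$ is needed in Theorem~\ref{main}. Let $p=n^{-\alpha}$ with $1/2<\alpha<1$. Whp $G(n,p)$ is connected and has $(1+o(1))(np)^4/8$ cycles of length $4$. The expected number of these that have an edge in a triangle is $O(n^4p^5+n^5p^6)=o((np)^4)$. So whp some edge has girth $4$, and $G(n,p)\in DP_<$ by Theorem~\ref{even}. We do not know the largest range of $\alpha$ for which the conclusion of Theorem~\ref{main} holds.

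Our proof gives a very small $\eps$ and a correspondingly large $C$. It relies on a typical vertex having polynomially many available colors, which fails when $m$ is close to $\chi(G)$. For fixed $p$, it remains open whether $\tau_{DP}(G(n,p))$, or even $\tau_l(G(n,p))$, is whp $(1+o(1))\chi(G(n,p))$.

\end{document}
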